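# A short proof of the Hussain–Simmons principle for Hausdorff measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hussain and Simmons bound the Hausdorff measure of a limsup set from below by building a measure on a Cantor subset. We give a short direct proof of their theorem: given a cover that is too cheap, we find one nested sequence of balls that escapes it. The proof constructs no measure and uses no covering lemma. Its only estimates are a union bound and Fatou's lemma.

## 1. The theorem

Let $(X,d)$ be a metric space. Balls $B(x,r)$ are open and have positive radius, and $|S|$ denotes the diameter of $S$. A *dimension function* is a continuous nondecreasing function $f\colon[0,\infty)\to[0,\infty)$ with $f(0)=0$. The associated Hausdorff measure is
$$
\mathcal H^f(S)=\lim_{\eta\to0}\ \inf\Big\{\sum_j f(|S_j|): S\subset\bigcup_j S_j,\ |S_j|<\eta\Big\}.
$$

Let $\delta>0$. The space $X$ is *Ahlfors $\delta$-regular* if there are a Borel measure $m$ and constants $c_1,c_2,r_0>0$ such that $c_1s^\delta\le m(B(x,s))\le c_2s^\delta$ for all $x\in X$ and $0<s\le r_0$. In such a space, fix $\kappa\in(0,1)$ with $c_2\kappa^\delta<c_1$. Then $B(x,s)\setminus B(x,\kappa s)$ has positive measure, so
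$$
|B(x,s)|\ge\kappa s\qquad(x\in X,\ 0<s\le r_0).\tag{1}
$$
This is the only consequence of regularity that we use.

**Theorem** (Hussain–Simmons [HS]). *Let $X$ be a complete Ahlfors $\delta$-regular metric space. Let $(E_i)$ be a sequence of open subsets of $X$, and put*
$$
U_N=\bigcup_{i\ge N}E_i,\qquad G=\limsup_{i\to\infty}E_i=\bigcap_{N\ge1}U_N .
$$
*Let $f$ be a dimension function such that*
$$
f(r)/r^\delta\ \text{ is nonincreasing and tends to }\infty\text{ as }r\to0.\tag{2}
$$
*Fix $A,C>0$. Suppose that for every ball $B$ and every $N$ there is a Borel probability measure $\mu$ with $\mu(B\cap U_N)=1$ and*
$$
\mu(B(y,\rho))\le A\max\Big\{\frac{\rho^\delta}{|B|^\delta},\ \frac{f(\rho)}{C}\Big\}\qquad(y\in X,\ \rho>0).\tag{$*$}
$$
*Then for every ball $B_0$,*
$$
\mathcal H^f(B_0\cap G)\ge\frac{C}{2^{\delta+1}A}.\tag{3}
$$
*Consequently $\mathcal H^f(B_0\cap G)=\infty$ for every ball $B_0$.*

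Here $A$ is the implied constant in the hypothesis of [HS]. That paper asks that the support of $\mu$ lie in $B\cap U_N$; we need only that this set has full measure. It states the last conclusion when $(*)$ holds for all $C$, but one value of $C$ suffices.

Completeness is not written in the statement in [HS], but the proof there uses it to obtain the limit measure. The statement is false if it is simply omitted, as we show in Section 4.

## 2. Earlier proofs and what is new

Hussain and Simmons introduced the theorem as a general principle implying the Mass Transference Principle of Beresnevich and Velani [BV]. Their proof builds a tree of balls from maximal separated subsets of the supports of the measures in $(*)$. It assigns masses to the tree by pushing those measures forward, and passes to a limit measure on a Cantor set. It then estimates that measure on an arbitrary ball, using two consecutive generations of the tree, and applies the mass distribution principle.

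Two later and more general results give other routes to the theorem, because $(*)$ implies the Hausdorff content bound $\mathcal H^f_\infty(B\cap U_N)\gtrsim f(|B|)$ for small balls $B$. Both are related to Falconer's sets with large intersection [F].

* Eriksson-Bique [EB, Theorem 1.2 and §2.1] passes from scale-invariant content bounds for unions to content bounds for limsup sets, in any complete metric space. His proof splits into cases. One contains a nested-ball argument, and another iterates over levels of many balls while controlling the losses from covering and doubling.
* He [He, Theorems 2.4, 2.5 and Corollary 2.6] shows that, in compact Ahlfors regular spaces, local content bounds give both full Hausdorff measure and the large intersection property.

The contribution of this note is the proof in Section 3. It works directly from $(*)$ and keeps a single ball at each stage. It needs no tree, separated sets, limit measure, Hausdorff content, covering lemma or case distinction. The inductive step rests on two facts about one series: its sum is less than $1$, and its tails tend to $0$. The proof also gives the explicit constant in (3), which does not involve the regularity constants of $X$.

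The outline is that of the usual proof of Baire's theorem, and nested balls appear in this context in [EB]. Keeping the total weight of the remaining obstacles small is a familiar device from combinatorial games [ES]. No result from the cited papers is used below.

## 3. The proof

Put $\varepsilon=1/(2^{\delta+1}A)$ and suppose that $\mathcal H^f(B_0\cap G)<\varepsilon C$.

A nonempty set $S$ lies in a ball of any radius greater than $|S|$, and $f$ is continuous. So for every $\eta>0$ we can cover $B_0\cap G$ by countably many balls $D_j=B(x_j,r_j)$ with $0<r_j<\eta$ and $\sum_jf(r_j)<\varepsilon C$. Since $r^\delta/f(r)\to0$ as $r\to 0$, a small enough $\eta$ gives
$$
\sum_j f(r_j)<\varepsilon C\qquad\text{and}\qquad\sum_j r_j^\delta<\varepsilon|B_0|^\delta.\tag{4}
$$
Fix this cover. Call a ball $B$ **light** if
$$
\sum_{j:\ D_j\cap B\ne\emptyset}r_j^\delta<\varepsilon|B|^\delta .
$$
By (4), $B_0$ is light.

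**Claim.** *If $B$ is light and $N\ge1$, then some point of $B\cap U_N$ is the centre of light balls of arbitrarily small radius.*

*Proof.* Take $\mu$ from $(*)$ for $B$ and $N$, and put
$$
J=\{j: D_j\cap B\neq\emptyset\},\qquad 
g(\rho)=\frac1{2\varepsilon}\Big(\frac{\rho^\delta}{|B|^\delta}+\frac{f(\rho)}C\Big).
$$
By (2), $g(\rho)/\rho^\delta$ is nonincreasing and $f(2\rho)\le2^\delta f(\rho)$. So $(*)$ gives $\mu(B(y,2\rho))\le g(\rho)$ for all $y$ and $\rho$. By the lightness of $B$ and (4),
$$
\sum_{j\in J}\mu(B(x_j,2r_j))\le\sum_{j\in J}g(r_j)<1.\tag{5}
$$
For $s>0$ let
$$
h_s=\sum_{j\in J,\ r_j<s}(r_j/s)^\delta\,\mathbf 1_{B(x_j,2s)}.
$$
Since $\sum_{j\in J}g(r_j)$ converges,
$$
\int h_s\,d\mu\le\sum_{j\in J,\ r_j<s}(r_j/s)^\delta g(s)\le\sum_{j\in J,\ r_j<s}g(r_j)\longrightarrow0\qquad(s\to0).
$$
By Fatou's lemma, $\liminf_{k\to\infty}h_{1/k}(x)=0$ for $\mu$-almost every $x$. By (5), we can choose such an $x$ in $B\cap U_N$ that lies outside all the balls $B(x_j,2r_j)$, $j\in J$.

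There are therefore arbitrarily small $s\le r_0$ with $B(x,s)\subset B$ and $h_s(x)<\varepsilon\kappa^\delta$. Take any such $s$. If $D_j$ meets $B(x,s)$, then $j\in J$ and
$$
2r_j\le d(x,x_j)<r_j+s,
$$
so $r_j<s$ and $x\in B(x_j,2s)$. Hence, by (1),
$$
\sum_{j:\ D_j\cap B(x,s)\ne\emptyset}r_j^\delta\le s^\delta h_s(x)<\varepsilon(\kappa s)^\delta\le\varepsilon|B(x,s)|^\delta .
$$
Thus $B(x,s)$ is light. $\square$

The sets $U_n$ are open. So, starting from $B_0$, the Claim gives light balls $B_1,B_2,\dots$ with
$$
\overline{B_n}\subset B_{n-1}\cap U_n,\qquad |B_n|\le1/n .
$$
By completeness these balls have a common point. It lies in $B_0\cap G$, and hence in some $D_j$. This $D_j$ meets every $B_n$, so
$$
0<r_j^\delta<\varepsilon|B_n|^\delta\le\varepsilon n^{-\delta}\qquad\text{for all }n\ge 1.
$$
This contradiction proves (3).

Finally, $X$ has no isolated points by (1), so every ball contains arbitrarily many disjoint balls. Applying (3) to each of them and adding gives $\mathcal H^f(B_0\cap G)=\infty$. $\blacksquare$

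## 4. Remarks on the hypotheses

These remarks are not needed for the proof.

**Closed balls.** The theorem also holds if "ball" means closed ball. Every open ball $B$ contains a concentric closed ball of diameter at least $|B|/2$. So $(*)$ for closed balls implies $(*)$ for open balls, with $2^\delta A$ in place of $A$.

**More general spaces.** The proof works in every complete metric space satisfying (1). It is even enough that $X$ satisfy (1) and be completely metrizable, which includes the locally compact case. Indeed, the Claim lets us choose $B_n$ to have diameter at most $1/n$ in a compatible complete metric as well.

**Completeness cannot simply be omitted.** Let
$$
W_i=\{t\in\mathbb R:\operatorname{dist}(t,2^{-i}\mathbb Z)<4^{-i}\},\qquad X=\mathbb R\setminus\limsup_{i\to\infty}W_i,\qquad E_i=W_i\cap X .
$$
By the Borel–Cantelli lemma, $X$ has full Lebesgue measure, so it is Ahlfors $1$-regular. The sets $E_i$ are open in $X$, and $\limsup E_i=\emptyset$. Nevertheless $(*)$ holds with $f(r)=r^{1/3}$, $A=8$ and every $C$, even with the support condition of [HS].

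To see this, write a ball as $B=I\cap X$, where $I$ is an open interval of length $\ell=|B|$. Take a large $i\ge N$ and put $a=2^{-i}$. Consider the closed intervals of length $a^2$ that are centred on $a\mathbb Z$ and contained in $I$. Let $\mu$ be normalized Lebesgue measure on their union, regarded as a measure on $X$. Its support lies in $B\cap E_i$.

For large $i$, each of these intervals has mass at most $2a/\ell$, and a ball of radius $\rho$ meets at most $2\rho/a+2$ of them. If $\rho\ge a$, the ball therefore has mass at most $8\rho/\ell$. If $\rho<a$, its mass is at most
$$
\frac{8a}{\ell}\min\Big\{1,\frac{2\rho}{a^2}\Big\}\le\frac{8a}{\ell}\Big(\frac{2\rho}{a^2}\Big)^{1/3}=\frac{8(2a)^{1/3}}{\ell}\,\rho^{1/3}.
$$
This is at most $8f(\rho)/C$ once $i$ is large enough.

## References

[BV] V. Beresnevich and S. Velani, *A Mass Transference Principle and the Duffin–Schaeffer conjecture for Hausdorff measures*, Ann. of Math. (2) 164 (2006), 971–992.

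[EB] S. Eriksson-Bique, *A new Hausdorff content bound for limsup sets*, arXiv:2201.13412.

[ES] P. Erdős and J. L. Selfridge, *On a combinatorial game*, J. Combin. Theory Ser. A 14 (1973), 298–301.

[F] K. J. Falconer, *Sets with large intersection properties*, J. London Math. Soc. (2) 49 (1994), 267–280.

[He] Y. He, *A unified approach to mass transference principle and large intersection property*, arXiv:2402.00513.

[HS] M. Hussain and D. Simmons, *A general principle for Hausdorff measure*, Proc. Amer. Math. Soc. 147 (2019), 3897–3904; arXiv:1808.02135.
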